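\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mc}{\operatorname{maxcut}}

\title{Ferromagnets on Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The partition function of a ferromagnet with spins in a finite group and no external field is NP-hard to approximate, unless the group is cyclic of order at most~$4$. For those groups it is a log-supermodular sum, and can be approximated in subexponential time. We establish this dichotomy, locate the dividing line inside the Ashkin--Teller model, and extend the hardness result to all transitive symmetry groups that are not hierarchical.
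\end{abstract}

\keywords{approximate counting, log-supermodularity, Ashkin--Teller model}
\subjclass[2020]{68Q17, 82B20, 60E15}

\maketitle

\section{Introduction}

This article is about the computational role of {\em symmetry} in ferromagnetic spin systems. The ferromagnetic Potts model with at least three states is NP-hard to approximate when external fields may favor different states at different sites \cite{GJ07}. Without fields it has a log-supermodular expansion, and Liu and Yin \cite{LY} recently used this to approximate it in subexponential time. We ask whether ferromagnets in which all states are equivalent are always this well behaved. We shall answer the question for every finite group of spins. The answer is decided by the sign of a $2\times 2$-determinant.

Let $\Omega$ be a set of $q$ states, and let $\Gamma$ be a group that acts transitively on $\Omega$. An {\em interaction} is a symmetric $\Omega\times\Omega$-matrix $W$ with positive entries such that $W(\gamma x,\gamma y)=W(x,y)$ for all $\gamma\in\Gamma$. As in \cite{GSVY}, it is {\em ferromagnetic} if it is positive definite. For instance, the {\em Potts interactions} are the positive multiples of the matrices $e^{K[x=y]}$ with {\em coupling} $K>0$. Here and below, square brackets denote indicators.

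A {\em $\Gamma$-ferromagnet} is a finite loopless multigraph $(V,E)$ with a ferromagnetic interaction $W_e$ on each edge. Its partition function is
\begin{equation}\label{eq:Z}
Z\,\,=\,\,\sum_{x\in\Omega^V}\,\prod_{e=uv\in E}W_e(x_u,x_v).
\end{equation}
The summands, divided by $Z$, form a probability distribution $\PP$. We are interested in the following inequality for three distinct vertices $o,u,v$:
\begin{equation}\label{eq:corr}
\PP(x_u=x_o)\cdot\PP(x_v=x_o)\,\,\leq\,\,\PP(x_u=x_v=x_o).
\end{equation}

A class of ferromagnets with rational entries is {\em subexponential} if a randomized algorithm approximates $Z$ with relative error $\epsilon$, with probability at least $3/4$, in time $\exp(O(s^{1/3}\log^{4/3}s))\cdot{\rm poly}(1/\epsilon)$ on inputs of bit size $s$. A finite set $\cW$ of rational interactions is {\em hard} if there are constants $\Delta$ and $c>1$ such that approximating $Z$ within a factor $c^{|V|}$ is NP-hard for multigraphs of maximum degree at most $\Delta$ with interactions in $\cW$. We call $\Gamma$ {\em hard} if it has a hard set of ferromagnetic interactions. Our main result is the following classification.

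\begin{thm}\label{thm:groups}
Let $G$ be a finite group, acting on itself by left multiplication. If $G$ is cyclic of order at most $4$, then all $G$-ferromagnets satisfy \eqref{eq:corr}, and the rational ones form a subexponential class. In every other case some $G$-ferromagnet violates \eqref{eq:corr}, and $G$ is hard.
\end{thm}

For $G=\Z_2$ there is a polynomial-time algorithm, due to Jerrum and Sinclair \cite{JS}. We do not obtain one for $\Z_3$ or $\Z_4$. By Goldberg and Jerrum \cite{GJ12}, such an algorithm would also approximate the number of independent sets in bipartite graphs, which is an open problem \cite{DGGJ}. Our reductions have linear size. Hence a subexponential algorithm for any other group would solve an NP-hard gap version of maximum cut, on cubic graphs with $n$ vertices, in time $\exp(O(n^{1/3}\log^{4/3}n))$.

The smallest hard group is $\Z_2\times\Z_2$, whose spin systems are known as {\em Ashkin--Teller models}. Let $\chi_1,\chi_2,\chi_3$ be its nontrivial characters. Up to a positive factor, each ferromagnetic interaction has the form
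\begin{equation}\label{eq:AT}
W(x,y)\,\,=\,\,1+a_1\chi_1(x-y)+a_2\chi_2(x-y)+a_3\chi_3(x-y),
\end{equation}
where $0<a_i<1$. The Potts interactions are those with $a_1=a_2=a_3$. The next theorem says exactly which interactions can be added to the four-state Potts model before it becomes hard.

\begin{thm}\label{thm:AT}
Let $\cW$ be a finite set of rational ferromagnetic interactions \eqref{eq:AT} that contains a Potts interaction. The ferromagnets with interactions in $\cW$ form a subexponential class if
\begin{itemize}
\item[(i)] all members of $\cW$ satisfy $a_1a_2\leq a_3$, $a_1a_3\leq a_2$, $a_2a_3\leq a_1$, or
\item[(ii)] there are indices $i\neq j$ such that all members of $\cW$ satisfy $a_i=a_j$.
\end{itemize}
If neither condition holds, then $\cW$ is hard.
\end{thm}

The closest earlier results are the classifications of Bulatov {\it et al.}\ \cite{BDGJM} and of Goldberg and Jerrum \cite{GJ15}. These derive NP-hardness from a failure of log-supermodularity, but they allow arbitrary external fields. For ferromagnets without fields, the lower bounds known to us \cite{GSVY,GJ12} are reductions from counting independent sets in bipartite graphs. We borrow from \cite{GJ12} the use of the first-order transition in the mean-field Potts model, and from Sly \cite{Sly} the encoding of a cut by the phases of gadgets. For abelian groups, Ginibre's inequality \cite{Gin} implies \eqref{eq:corr} when the entrywise logarithm of each interaction is positive semidefinite. A related failure of positive correlation, for colorings of bipartite graphs, appears in Peled and Spinka \cite{PS}.

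The plan of the paper is as follows. Section 2 treats the small groups by writing \eqref{eq:Z} as a log-supermodular sum. In Section 3 we construct ferromagnets that violate \eqref{eq:corr}, and we prove Theorem \ref{thm:groups}. The construction works for every transitive action that is not hierarchical. Section 4 supplies the reduction that turns any such violation into NP-hardness, and Section 5 contains the proof of Theorem \ref{thm:AT}. In Section 6 we discuss hierarchical actions, where our classification is incomplete.

\section{The Small Groups}

A positive function $f$ on the subsets of a finite set is {\em log-supermodular} if $f(X)f(Y)\leq f(X\cap Y)f(X\cup Y)$ for all $X,Y$. Under the distribution proportional to $f$, increasing functions are nonnegatively correlated. This is the FKG inequality \cite{FKG}. We also need \cite[Theorem 1.2]{LY}, in the following form.

\begin{prop}\label{prop:LY}{\rm [Liu--Yin]}
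Let $f$ be a positive rational log-supermodular function on the subsets of a $d$-element set. Suppose its values have at most $\ell$ bits and can be computed in time $T$. Then $\sum_X f(X)$ can be approximated with relative error $\epsilon$, with probability at least $3/4$, in time
$$\exp\bigl(O(d^{1/3}\log^{2/3}d\,\log^{2/3}(d+\ell))\bigr)\cdot{\rm poly}(d,\ell,T,1/\epsilon).$$
\end{prop}

For $A\subseteq E$, let $\nu(A)=|A|-|V|+k(A)$, where $k(A)$ is the number of components of $(V,A)$. This is the nullity function of the graphic matroid, so it is increasing and supermodular. If the vertices receive independent uniform labels $y_v$ from a set of size $a$, then
\begin{equation}\label{eq:nullity}
\mathbb{E}\prod_{uv\in A}a\,[y_u=y_v]\,\,=\,\,a^{\nu(A)}.
\end{equation}
For $U\subseteq V$ we write $E(U)$ for the set of edges with both ends in $U$.

\begin{lem}\label{lem:nullity}
The function $(U,A)\mapsto\nu(A\cap E(U))$ is supermodular.
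\end{lem}

\begin{proof}
Set $F=A\cap E(U)$ and $F'=A'\cap E(U')$. Then
$$F\cap F'=(A\cap A')\cap E(U\cap U')\quad\hbox{and}\quad F\cup F'\subseteq(A\cup A')\cap E(U\cup U').$$
The claim follows because $\nu$ is supermodular and increasing.
\end{proof}

Suppose $\Omega$ is split into two blocks of equal size $a\geq2$. A {\em two-block interaction} takes one value $w_0$ on the diagonal, one value $w_1$ on distinct states in the same block, and one value $w_2$ on states in different blocks.

\begin{prop}\label{prop:small}
Consider ferromagnets whose interactions are all Potts, or are all two-block interactions for the same two blocks. They satisfy \eqref{eq:corr}, and the rational ones form a subexponential class.
\end{prop}

\begin{proof}
We begin with two blocks. Given the block of each spin, we have two independent Potts models, and we shall order them in opposite directions. Chayes \cite{Cha} used this device for the XY model.

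Let $m=(w_0+(a-1)w_1)/a$. Both $w_0-w_1$ and $a(m-w_2)$ are eigenvalues of the interaction, so they are positive. Hence $p=1-w_1/m$ lies in $(0,1)$. Within a block the interaction equals
\begin{equation}\label{eq:FK}
m\bigl(1-p+p\,a\,[x=y]\bigr).
\end{equation}
Write $m_e,p_e,w_{2,e}$ for the parameters of the edge $e$, and set $P(A)=\prod_{e\in A}p_e\prod_{e\notin A}(1-p_e)$ for $A\subseteq E$. Let $U$ be the set of vertices whose spin is in the first block, and let $\partial U$ be its edge boundary. Expanding \eqref{eq:FK} and using \eqref{eq:nullity}, we obtain $Z=\sum f(U,A,B)$, where the sum runs over $U\subseteq V$ and $A,B\subseteq E$, and
\begin{multline*}
f(U,A,B)\,\,=\,\,a^{|V|}\prod_{e\in\partial U}w_{2,e}\prod_{e\notin\partial U}m_e\\
\times\,P(A)\,a^{\nu(A\cap E(U))}\cdot P(E\backslash B)\,a^{\nu((E\backslash B)\cap E(V\backslash U))}.
\end{multline*}
The first line is log-supermodular in $U$ because $w_{2,e}<m_e$. The function $\log P$ is modular. The two remaining powers of $a$ are log-supermodular by Lemma \ref{lem:nullity}, since complementing all arguments preserves supermodularity. Thus Proposition \ref{prop:LY} applies, with $d=|V|+2|E|$.

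To prove \eqref{eq:corr} we may condition on $o\in U$, by the symmetry between the blocks. The restriction of $f$ is still log-supermodular. Our expansion couples the spins to $(U,A,B)$. Given this triple, the spins in $U$ are constant on the components of $(U,A\cap E(U))$, and these constants are independent and uniform in the first block. The conditional probability $g_u$ of $x_u=x_o$ is therefore $1$ if $u$ is in the component of $o$, it is $1/a$ for all other $u\in U$, and it is $0$ for $u\notin U$. This is an increasing function of $(U,A,B)$. The conditional probability of $x_u=x_v=x_o$ is at least $g_ug_v$. The FKG inequality now gives \eqref{eq:corr}.

For Potts interactions, take $a=q$, fix $U=V$, and omit $B$. This is the usual random-cluster expansion, and the same argument applies.
\end{proof}

\section{All Other Groups}

Fix a state $0\in\Omega$. A {\em gadget} is a ferromagnet with three distinct marked vertices, the {\em root} $o$ and the {\em terminals} $u,v$. Let $T_r(x,y)$ be the part of the sum \eqref{eq:Z} in which $(x_o,x_u,x_v)=(r,x,y)$. Merging the nonzero states gives the $2\times2$-matrix
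$$
t\,\,=\,\,\begin{bmatrix}
T_0(0,0)&\sum_{y\neq0}T_0(0,y)\\
\sum_{x\neq0}T_0(x,0)&\sum_{x,y\neq0}T_0(x,y)
\end{bmatrix}.
$$
The gadget is {\em negative} if $\det t<0$. By transitivity, conditioning on $x_o=0$ does not change the probabilities in \eqref{eq:corr}. So a gadget is negative precisely when it violates \eqref{eq:corr}.

To show that negative gadgets exist, we may use invariant matrices that are only nonnegative and positive semidefinite. Indeed, such a matrix is a limit of rational ferromagnetic interactions, as one sees by adding a small Potts interaction, and $\det t<0$ is an open condition. Here is the smallest instance.

\begin{exmp}\label{ex:klein}
Let $G=\Z_2\times\Z_2$, let $W$ be as in \eqref{eq:AT}, and let $D(x,y)=[\chi_1(x)=\chi_1(y)]$. Take four vertices $o,u,v,w$. Put $D$ on the edges $ou$ and $wv$, and put $W$ on the edges $ow$ and $uw$. Then $T_0(x,y)=0$ unless $\chi_1(x)=1$. In that case, with $\tau=\chi_2(x)$ and $\sigma=\chi_1(y)$, we find
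$$T_0(x,y)\,\,=\,\,2(1+a_1\sigma)^2+2\tau(a_2+a_3\sigma)^2.$$
One nonzero state has $\chi_1=1$, and two have $\chi_1=-1$. This gives
\begin{equation}\label{eq:det}
\det t\,\,=\,\,64\,(a_3-a_1a_2)(a_2-a_1a_3).
\end{equation}
If $a_3<a_1a_2$ then $a_2>a_3>a_1a_3$, so the gadget is negative. \qed
\end{exmp}

The following result links \eqref{eq:corr} to complexity. Its proof is postponed to Section 4.

\begin{prop}\label{prop:reduction}
Let $q\geq3$, and let $\cW$ be a finite set of rational ferromagnetic interactions that contains a Potts interaction. If some gadget with interactions in $\cW$ is negative, then $\cW$ is hard.
\end{prop}

For distinct states $x,y$, the {\em color} $c(x,y)$ is the $\Gamma$-orbit of the unordered pair $\{x,y\}$. By transitivity, every color occurs at every state. We call the action {\em hierarchical} if there is a chain of invariant partitions, starting with $\{\Omega\}$ and refining it down to singletons, such that the color of a pair depends only on the first partition that separates it.

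\begin{thm}\label{thm:general}
Every transitive action that is not hierarchical has a negative gadget, and is hard.
\end{thm}

A subset $M\subseteq\Omega$ is a {\em module} if, for each $z\notin M$, the color $c(z,x)$ is the same for all $x\in M$. The action is {\em prime} if it has at least two colors and no module with $1<|M|<q$. We first settle this case. The gadget is the standard one whose configurations are the binary polymorphisms of a family of relations; see \cite{Gei}.

\begin{lem}\label{lem:prime}
Every prime action has a negative gadget.
\end{lem}

\begin{proof}
For a set $S$ of colors, let $W_S(x,y)$ be $1$ if $x=y$, be $1/q$ if $c(x,y)\in S$, and be $0$ otherwise. This matrix is strictly diagonally dominant, so it is positive definite.

Our gadget is the complete graph on $\Omega\times\Omega$. The edge between $(x,y)$ and $(x',y')$ carries $W_S$ with $S=\{c(x,x'),c(y,y')\}$, where a color is left out if its two states coincide. Fix a state $1\neq0$. The root is $(0,0)$, and the terminals are $(1,0)$ and $(0,1)$.

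A configuration is a map $g:\Omega\times\Omega\to\Omega$. It has positive weight if and only if, whenever $g(x,y)\neq g(x',y')$, we have
\begin{equation}\label{eq:poly}
c\bigl(g(x,y),g(x',y')\bigr)\,\in\,\{c(x,x'),c(y,y')\}.
\end{equation}
The two projections satisfy \eqref{eq:poly}, so both off-diagonal entries of $t$ are positive. It suffices to show that the lower right entry is zero. Suppose, to the contrary, that $g$ satisfies \eqref{eq:poly} with $g(0,0)=0$, $g(1,0)\neq0$ and $g(0,1)\neq0$.

By \eqref{eq:poly}, each row $g(\,\cdot\,,y)$ preserves the color of every pair that it does not collapse. Its fibers are therefore modules. Hence each row is either constant or a color-preserving bijection. Row $0$ is not constant, so it is a bijection. If some row $y$ had the constant value $z$, then every state $g(x,0)\neq z$ would be joined to $z$ in the color $c(0,y)$. This is impossible, since there are at least two colors. Thus all rows are color-preserving bijections. By symmetry, so are all columns.

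For a color $\alpha$, let $N_\alpha(z)$ consist of $z$ and all $z'$ with $c(z,z')=\alpha$. We claim that $N_\alpha(z)=N_\alpha(z')$ whenever $c(z,z')=\alpha$. Using any column $x$, write $z=g(x,y)$ and $z'=g(x,y')$. Then $c(y,y')=\alpha$. Every element of $N_\alpha(z')$ has the form $g(x',y')$ with $x'\in N_\alpha(x)$, and this lies in $N_\alpha(z)$ by \eqref{eq:poly}. Exchanging $z$ and $z'$ proves the claim. So the sets $N_\alpha(z)$ are the classes of an equivalence relation $\sim_\alpha$.

Now take distinct colors $\alpha=c(x,x')$ and $\beta=c(y,y')$. Put $z=g(x,y)$, $z'=g(x',y)$ and $z''=g(x',y')$. Then $c(z,z')=\alpha$ and $c(z',z'')=\beta$. By \eqref{eq:poly}, either $z\sim_\alpha z''$ or $z\sim_\beta z''$. The first case gives $z'\sim_\alpha z''$, and the second gives $z\sim_\beta z'$. Both are contradictions.
\end{proof}

The passage to all actions is a case of modular decomposition \cite{ER}. Transitivity allows a short direct argument.

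\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that there is no negative gadget. We show by induction on $q$ that the action is hierarchical. This is clear for $q=1$. For $q>1$, choose an invariant partition $\cB\neq\{\Omega\}$ into modules, with blocks as large as possible. The partition into singletons is a candidate. The group $\Gamma$ acts transitively on $\cB$, and the stabilizer $\Gamma_B$ of a block $B$ acts transitively on $B$.

Neither of these actions has a negative gadget. Indeed, a gadget on $\cB$ pulls back to one on $\Omega$, and this divides both sides of \eqref{eq:corr} by $|B|^2$. An interaction on $B$ extends to an invariant block-diagonal matrix on $\Omega$. Extend a gadget on $B$ in this way, and join the root to every other vertex by the indicator matrix of lying in the same block. This leaves both sides of \eqref{eq:corr} unchanged.

All pairs between two given blocks have the same color, so the colors of $\cB$ are the colors of these pairs. In particular, modules of $\cB$ pull back to modules of $\Omega$. By our choice of $\cB$, the set $\cB$ has only the two trivial invariant partitions into modules.

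We claim that $\cB$ has just one color. If not, Lemma \ref{lem:prime} provides a module $M$ of $\cB$ with $1<|M|<|\cB|$. Take one of least size. Its translates cover $\cB$ but cannot partition it, so some translate $M'\neq M$ meets $M$. The set $M\cap M'$ is a module. So is $M\backslash M'$, because for $x,y\in M\backslash M'$, $z\in M\cap M'$ and $w\in M'\backslash M$ we have
$$c(z,x)\,=\,c(w,x)\,=\,c(w,y)\,=\,c(z,y).$$
Minimality now forces $|M|=2$.

Call $x,y\in\cB$ {\em twins} if $\{x,y\}$ is a module. This is an equivalence relation. To see this, let $x,y,z$ be distinct, with $y$ a twin of both $x$ and $z$. Then $c(y,x)=c(x,z)=c(y,z)$, and $c(w,x)=c(w,y)=c(w,z)$ for every other $w$. The twin classes form an invariant partition into modules, and they are not singletons. Hence there is only one class. Any two pairs with a common element then have the same color, which proves the claim.

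By induction, the action of $\Gamma_B$ on $B$ is hierarchical. Transporting its chain of partitions to all blocks shows that the action on $\Omega$ is hierarchical too.

This proves the first assertion. A transitive action with $q\leq3$ has at most one color, so an action that is not hierarchical has $q\geq4$. Take a negative gadget with rational ferromagnetic interactions, add a rational Potts interaction to these, and apply Proposition \ref{prop:reduction}.
\end{proof}

We now deduce our main result.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
The trivial group needs no discussion. For $\Z_2$ and $\Z_3$, every ferromagnetic interaction is Potts. For $\Z_4$, every interaction is a two-block interaction for the blocks $\{0,2\}$ and $\{1,3\}$. Proposition \ref{prop:small} covers these cases.

For any $G$, the color of $\{x,y\}$ corresponds to the set $\{x^{-1}y,\,y^{-1}x\}$. So each state lies in at most two pairs of each color. Suppose that $q>1$ and the action is hierarchical. The pairs separated by the first proper partition have one color, and each state lies in at least $q/2$ of them. Hence $q\leq4$. If $q=4$ then some element differs from its inverse, so $G=\Z_4$. For all other groups, Theorem \ref{thm:general} applies.
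\end{proof}

\section{The Reduction from Maximum Cut}

It remains to prove Proposition \ref{prop:reduction}. We shall encode a cut by large cliques, each of which is either ordered or disordered. For $h\in\R^\Omega$, let $\mu_h$ be the distribution on $\Omega$ proportional to $e^{h(x)}$. For $q\geq3$ we set
$$\beta_0=\frac{2(q-1)}{q-2}\log(q-1)\qquad\hbox{and}\qquad\phi(h)=\log\sum_{x\in\Omega}e^{h(x)}-\frac{|h|^2}{2\beta_0}.$$
Let $\mu_{x,s}$ be the mixture of the point mass at $x$, with weight $s$, and the uniform distribution, with weight $1-s$. The next lemma describes the critical mean-field Potts model. It is known \cite{EW}, and we include a proof for convenience.

\begin{lem}\label{lem:CW}
The set $\cM$ of maximizers of $\phi$ consists of the $q+1$ vectors $h=\beta_0\mu_{x,s}$ with $s=0$ or $s=s_0:=(q-2)/(q-1)$. Each of them satisfies $h=\beta_0\mu_h$.
\end{lem}

\begin{proof}
The maximum exists, and critical points satisfy $h=\beta_0\mu_h$. So $h(x)e^{-h(x)}$ does not depend on $x$. Hence $h$ takes at most two values, and if it takes two then the larger exceeds $1$. If that larger value occurs at two states $x,y$, then the second derivative of $\phi$ in the direction $e_x-e_y$ is $2(h(x)-1)/\beta_0>0$. Every maximizer thus has the form $\beta_0\mu_{x,s}$.

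Put $z=s-s_0/2$. Using $e^{\beta_0s_0/2}=q-1$, we find
$$\phi(\beta_0\mu_{x,s})\,\,=\,\,{\rm const}+\log\cosh(\beta_0z/2)-\frac{\beta_0(q-1)}{2q}\,z^2.$$
This is an even function of $z$. Its derivative is a positive multiple of $\tanh(\beta_0z/2)-2(q-1)z/q$, which is strictly concave for $z>0$ and vanishes at $z=0$ and $z=s_0/2$. So the maxima are at $z=\pm s_0/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
There is a constant $\delta>0$ such that it is NP-hard to approximate the size $\mc(F)$ of a maximum cut, in a cubic graph $F$ with $n$ vertices, within an additive error $\delta n$; see \cite{BK}. We reduce from this problem. All constants below are independent of~$F$.

Fix a negative gadget. Its matrices $T_r$ are positive, so
$$\rho(r;h,h')\,\,=\,\,\log\sum_{x,y}T_r(x,y)\,\mu_h(x)\,\mu_{h'}(y)$$
is bounded and continuous. It is invariant when $\Gamma$ acts on all three arguments. Let $C_0$ bound the difference between any two of its values. For states $r_i\in\Omega$ and vectors $h_i\in\R^\Omega$ indexed by the vertices of $F$, set
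\begin{multline*}
R(r,h)\,\,=\,\,\sum_{ij\in E(F)}\Bigl(\rho(r_i;h_i,h_j)+\rho(r_j;h_j,h_i)+\kappa\,[r_i=r_j]\Bigr)\\
+\,\sum_i\Bigl(\kappa\log\bigl(1+\mu_{h_i}(r_i)\bigr)+b\,|h_i|^2\Bigr).
\end{multline*}
The positive integer $\kappa$ and the real number $b$ will be chosen in the first of our four steps.

\smallskip

{\em Step 1.} We compute the maximum $R^*$ of $R$ subject to $h_i\in\cM$ for all~$i$. For each state $x$ choose $\gamma_x\in\Gamma$ with $\gamma_xx=0$, and apply $\gamma_{r_i}$ to the pair $(r_i,h_i)$, for every $i$. The vertex terms do not change, and neither do the terms of edges with $r_i=r_j$. Every other edge gains at least $\kappa-2C_0$. So, for $\kappa\geq2C_0$, we may assume that all $r_i=0$.

Write $h^0=\beta_0\mu_{0,0}$ and $h^1=\beta_0\mu_{0,s_0}$. If $h_i=\beta_0\mu_{x,s_0}$ with $x\neq0$, replace it by $h^1$. This keeps $|h_i|$, lowers the sum of the $\rho$-terms by at most $6C_0$, and raises $\log(1+\mu_{h_i}(0))$ by a positive constant. For $\kappa$ large, we may therefore also assume that all $h_i\in\{h^0,h^1\}$.

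Let $\rho_{kl}=\rho(0;h^k,h^l)$. The distribution $\mu_{h^k}$ is constant on the nonzero states. Let row $k$ of the $2\times2$-matrix $Q$ consist of $\mu_{h^k}(0)$ and that constant. Then $Q$ is invertible, and the matrix $(e^{\rho_{kl}})$ equals $Q\,t\,Q^T$. Since $\det t<0$, we have
$$\theta\,:=\,\rho_{01}+\rho_{10}-\rho_{00}-\rho_{11}\,>\,0.$$
Note that $\rho_{kl}+\rho_{lk}=\rho_{kk}+\rho_{ll}+\theta\,[k\neq l]$. Because $|h^0|\neq|h^1|$, we can choose $b$ so that $3\rho_{kk}+\kappa\log(1+\mu_{h^k}(0))+b|h^k|^2$ is the same for $k=0$ and $k=1$. As $F$ is cubic, we conclude that, for some constant $C_1$,
\begin{equation}\label{eq:Rstar}
R^*\,\,=\,\,\theta\cdot\mc(F)+C_1n.
\end{equation}

\smallskip

{\em Step 2.} Put $\eta=\delta\theta/8$ and $\phi^*=\max\phi$. For $\lambda>0$, let $\Psi^*$ be the maximum of
$$\Psi(r,h)\,\,=\,\,\sum_i\phi(h_i)+\lambda R(r,h)$$
over all $r_i\in\Omega$ and all $h_i$ in the cube $[0,2\beta_0]^\Omega$, which contains $\cM$. We claim that, for all sufficiently small $\lambda$,
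\begin{equation}\label{eq:Psistar}
0\,\,\leq\,\,\Psi^*-n\phi^*-\lambda R^*\,\,\leq\,\,\lambda\eta n.
\end{equation}
The lower bound is clear. For the upper bound, move each $h_i$ in turn to a nearest point of $\cM$. Only a bounded number of terms of $R$ involve $h_i$. By uniform continuity there are constants $\xi>0$ and $C_2$ such that a move of length at most $\xi$ changes $R$ by at most $\eta$, and any move changes $R$ by at most $C_2$. A short move thus lowers $\Psi$ by at most $\lambda\eta$. By compactness, a longer move raises $\phi(h_i)$ by at least a positive constant, which exceeds $\lambda C_2$ for small $\lambda$. This proves \eqref{eq:Psistar}.

We fix such a $\lambda$, with $1/\lambda$ an integer and $(6+\kappa)\lambda\leq1$. We define $\beta$ by $1/\beta=1/\beta_0-2\lambda b$, taking $\lambda$ small enough that $0<\beta\leq2\beta_0$.

\smallskip

{\em Step 3.} Let $L$ be a large constant integer, and let $N=L/\lambda$. For each vertex $i$ of $F$, create a {\em cloud} of $N$ vertices and one {\em reference vertex}. We connect these as follows:
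\begin{enumerate}
\item Any two vertices in the same cloud are joined by a Potts edge with coupling $\beta/N$.
\item For each edge $ij$ of $F$, the two reference vertices are joined by a Potts edge with coupling $\kappa L$.
\item Each reference vertex is joined to $\kappa L$ vertices of its cloud by Potts edges with coupling $\log 2$.
\item For each edge $ij$ of $F$, we attach $L$ copies of the gadget with root at the reference vertex of $i$, terminal $u$ in cloud $i$, and terminal $v$ in cloud $j$. We attach $L$ more with $i$ and $j$ exchanged.
\end{enumerate}
The attachments in (3) and (4) use $(6+\kappa)L\leq N$ distinct vertices in each cloud. Let $Z^*$ be the resulting partition function, with the Potts edges normalized as $e^{K[x=y]}$.

Given a configuration, let $r_i$ be the spin of the $i$-th reference vertex, and let $S_i\in\Z^\Omega$ count the spins in cloud $i$. The edges inside that cloud contribute $\exp(\beta|S_i|^2/(2N)-\beta/2)$. For every $h_i\in\R^\Omega$ we have
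\begin{equation}\label{eq:linear}
\frac{\beta|S_i|^2}{2N}\,\,\geq\,\,\langle h_i,S_i\rangle-\frac{N|h_i|^2}{2\beta},
\end{equation}
with equality at the point $h_i=\beta S_i/N$ of our cube.

Fix $r$ and $h$, replace the left side of \eqref{eq:linear} by the right side, and sum over all remaining spins. The spins in cloud $i$ now behave as independent samples from $\mu_{h_i}$. Each copy of the gadget contributes a factor $e^\rho$, and each edge in (3) contributes $1+\mu_{h_i}(r_i)$. By the definition of $\beta$, the sum is exactly $\exp(N\Psi(r,h)-\beta n/2)$.

This number is a lower bound for $Z^*$. It is also an upper bound for the total weight of the configurations with reference spins $r$ and counts $S_i=Nh_i/\beta$. There are at most $q^n(N+1)^{qn}$ choices of references and counts. Hence
$$0\,\,\leq\,\,\log Z^*+\beta n/2-N\Psi^*\,\,\leq\,\,n\log q+qn\log(N+1).$$
We choose $L$ so large that the right side is at most $\eta Ln$. Together with \eqref{eq:Rstar} and \eqref{eq:Psistar}, this yields a constant $C_3$ such that
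$$\bigl|\log Z^*-\theta L\cdot\mc(F)-C_3n\bigr|\,\,\leq\,\,2\eta Ln.$$

\smallskip

{\em Step 4.} The three couplings in (1)--(3) need not occur in $\cW$. A path of $k$ copies of the Potts interaction in $\cW$ acts as a Potts edge whose coupling $K_k$ is positive and tends to $0$ as $k\to\infty$. Couplings add when paths are put in parallel. So each of the three can be realized to any fixed accuracy, up to a constant factor, by a fixed graph. The number of edges of each type is a constant multiple of $n$. After these replacements we have a ferromagnet with interactions in $\cW$, with bounded degree and with $O(n)$ vertices, such that
$$\bigl|\log Z-\theta L\cdot\mc(F)-C_4n\bigr|\,\,\leq\,\,3\eta Ln$$
for some constant $C_4$. Choose $c>1$ so that $c^{|V|}\leq e^{\eta Ln}$. An approximation of $Z$ within a factor $c^{|V|}$ determines $\mc(F)$ within $4\eta n/\theta=\delta n/2$. The remaining margin allows us to replace $\theta$ and $C_4$ by fixed rational numbers. This completes the reduction.
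\end{proof}

\section{Ashkin--Teller Models}

We now return to $\Z_2\times\Z_2$. The gadget in Example \ref{ex:klein} uses a matrix $D$ that distinguishes $\chi_1$ from $\chi_2$. We shall see that condition (ii) in Theorem \ref{thm:AT} is the only obstacle to building such a matrix.

\begin{proof}[Proof of Theorem \ref{thm:AT}]
Suppose first that (ii) holds, say with $a_1=a_2$. Then every member of $\cW$ is a two-block interaction for the cosets of the kernel of $\chi_3$, and Proposition \ref{prop:small} applies.

Next suppose that (i) holds. We use a random-cluster expansion, in the spirit of \cite{PV}. Write each interaction as a positive multiple of $\exp(K_1\chi_1+K_2\chi_2+K_3\chi_3)$. Then
$$e^{4K_3}\,\,=\,\,\frac{(1+a_3)^2-(a_1+a_2)^2}{(1-a_3)^2-(a_1-a_2)^2}.$$
The numerator minus the denominator is $4(a_3-a_1a_2)$. Hence $K_3\geq0$, and likewise $K_1,K_2\geq0$. So $W_e$ is a multiple of $\prod_i(1+z_{e,i}[\chi_i=1])$ with $z_{e,i}\geq0$. Each pair $(e,i)$ defines a linear equation over $\mathbb{F}_2$ in the $2|V|$ coordinates of the spins. Up to a known factor, $Z$ equals
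$$\sum_{A\subseteq E\times\{1,2,3\}}2^{-{\rm rank}(A)}\prod_{(e,i)\in A}z_{e,i}.$$
Replacing each $z_{e,i}$ by a positive rational number within $\epsilon/(30|E|)$ changes $\log Z$ by at most $\epsilon/10$. The summand is then log-supermodular, because rank is submodular. If $\epsilon\geq4^{-|V|}$, its values have polynomially many bits, and we use Proposition \ref{prop:LY}. For smaller $\epsilon$ we evaluate \eqref{eq:Z} directly.

Finally, suppose that both conditions fail. After renumbering the characters, some $W\in\cW$ has $a_3<a_1a_2$, and some $W'\in\cW$ has $a_1'\neq a_2'$. Placing edges in series multiplies their coefficients. A path of $k$ copies of $W$ and one copy of $W'$ thus has coefficients $b_i=a_i^ka_i'$. Since $a_3<\min(a_1,a_2)$, for large $k$ there is a unique largest $b_i$, and it is $b_1$ or $b_2$. Our assumptions are symmetric in the indices $1$ and $2$, so say it is $b_1$.

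Put $j$ such paths in series, and take $\lfloor Kb_1^{-j}\rfloor$ copies of the result in parallel. Up to a constant factor, this acts as the interaction
$$\bigl(1+b_1^j\chi_1+b_2^j\chi_2+b_3^j\chi_3\bigr)^{\lfloor Kb_1^{-j}\rfloor},$$
which tends to $e^{K\chi_1}$ as $j\to\infty$. After division by $e^K$, the latter tends to the matrix $D$ of Example \ref{ex:klein} as $K\to\infty$. By \eqref{eq:det} and continuity, some gadget with interactions in $\cW$ is negative. Proposition \ref{prop:reduction} shows that $\cW$ is hard.
\end{proof}

\begin{exmp}
Consider the interactions
$$W_z\,\,=\,\,\begin{bmatrix}z&3&2&1\\3&z&1&2\\2&1&z&3\\1&2&3&z\end{bmatrix}.$$
The eigenvalues are $z+6$, $z$, $z-2$ and $z-4$, so $W_z$ is ferromagnetic for $z>4$. Let $z$ be rational, and let $\cW$ consist of $W_z$ and one rational Potts interaction. Condition (ii) never holds. Condition (i) reduces to $z(z-2)\leq(z+6)(z-4)$, that is, to $z\geq6$. Hence this model is subexponential for $z\geq6$, and it is hard for $4<z<6$. At the threshold, $W_6$ is the Kronecker product of two Ising interactions. \qed
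\end{exmp}

\section{Towards Hierarchical Symmetry}

Theorem \ref{thm:general} and Proposition \ref{prop:small} classify many actions besides those of a group on itself. A primitive action has no nontrivial invariant partition, so it either has one color or is hard. In the first case all its ferromagnets are Potts models. The two results also cover all transitive actions on at most five states.

The actions that remain are hierarchical. We can picture their states as the leaves of a rooted tree, where the color of a pair records the level of its last common ancestor. Proposition \ref{prop:small} handles trees of depth one, and trees of depth two whose root has two children. One might hope that every tree behaves in this way. Our last example shows that this is false.

\begin{exmp}
Let $\Gamma$ be the automorphism group of the binary tree of depth three. Its eight leaves form two halves, and each half consists of two pairs of siblings. Let $\alpha$ be the color of siblings, and let $\beta$ be the other color within a half. Let $D$ be the indicator matrix of lying in the same half.

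Take a root $o$ and five vertices $1,\ldots,5$. Put $D$ on the edge $o5$. In the notation of Lemma \ref{lem:prime}, put $W_{\{\alpha\}}$ on the edges $12$ and $34$, and put $W_{\{\beta\}}$ on the edges $13,23,15,25,35,45$. All spins then lie in the half of $x_o$. If $x_1\neq x_2$, then $x_3$ and $x_5$ both lie in the other sibling pair of that half. If $x_3\neq x_4$, then $x_3$ and $x_5$ lie in different sibling pairs. So these two events are disjoint, while each has positive probability. Their complements $A=\{x_1=x_2\}$ and $B=\{x_3=x_4\}$ therefore satisfy $\PP(A\cap B)<\PP(A)\PP(B)$.

Let $J$ be the all-ones matrix. The matrix $J+4I-D$ is nonnegative and positive semidefinite. Use it to join a new vertex $u'$ to $1$ and $2$, and a new vertex $v'$ to $3$ and $4$. Summing the spin of $u'$ over the half of $x_o$ gives $16\,[x_1=x_2]$, and summing it over the other half gives $4$. The joint distribution of the halves of $u'$ and $v'$, relative to that of $o$, is thus proportional to
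$$\begin{bmatrix}16\,\PP(A\cap B)&4\,\PP(A)\\4\,\PP(B)&1\end{bmatrix},$$
where $\PP$ still refers to the original six vertices. This matrix has negative determinant. Finally, join the terminals $u$ and $v$ to $u'$ and $v'$ by $D$. Their spins are independent and uniform within the halves of $u'$ and $v'$, so the gadget is negative. By Proposition \ref{prop:reduction}, this hierarchical action is hard. \qed
\end{exmp}

The smallest case that we cannot decide has six states, arranged in three pairs. These are the ferromagnets whose spins are the vertices of an octahedron. We know neither a negative gadget nor a log-supermodular expansion for them.

\end{document}
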